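\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}[1]{\mathsf{#1}}
\DeclareMathOperator{\rise}{rise}
\DeclareMathOperator{\off}{off}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{On Collatz Orbits That Look Like Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized Collatz maps can simulate Turing machines. Little is known about the computational power of the original $3x+1$ map $T$: its orbits can be predicted in polynomial time, and the known lower bound excludes only $\cc{AC}^0$.
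We prove that $T$ simulates every branching program with polynomial overhead. Hence, deciding the parity of $T^t(x)$ is hard for logarithmic space under non-uniform $\cc{TC}^0$ reductions, and so is computing the stopping time.
We also show that $T^t(x)$ can be computed in logarithmic space whenever the orbit never climbs by more than a polynomial factor. Almost all $n$-bit integers have this property during their first $n$ steps, and so do our hard instances of the parity problem. On such orbits, the complexity of prediction is therefore exactly logarithmic space, up to uniformity.
\end{abstract}

\section{Introduction}
We study the orbits of the Collatz map
\[
T(x)=\begin{cases} x/2 & \text{if $x$ is even,}\\ (3x+1)/2 & \text{if $x$ is odd.}\end{cases}
\]
The \emph{prediction problem} asks, given an $n$-bit positive integer $x$ and a number $t\le n$, whether $T^t(x)$ is odd. Running the map solves it in polynomial time. We want to know whether there is a shortcut, or whether an orbit can carry out a genuine computation. Nothing below depends on the conjecture that every orbit reaches $1$.

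For \emph{generalized} Collatz maps, which apply an arbitrary affine function on each residue class modulo a fixed integer, such computations are classical. Conway~\cite{Conway} showed that these maps simulate Turing machines, and Kurtz and Simon~\cite{KS} showed that the analogue of the Collatz conjecture for them is undecidable. Both constructions fit the coefficients of the map to a program. For $T$, only the starting value can be chosen.

St\'erin~\cite{Sterin} asked whether the Collatz process itself can compute. St\'erin and Woods~\cite{SW} found a conversion from base $3$ to base $2$ in its space-time diagram. They deduced that about half of the bits of the first $O(\log x)$ iterates can be predicted in $\cc{NC}^1$, but not in $\cc{AC}^0$. They left open the complexity of the other half, which they expected to hold the full difficulty of the iteration. For one-variable Collatz-type maps, with $T$ as the main example, they asked whether prediction is in $\cc{NC}$, in $\cc{NL}$, or $\cc{P}$-complete. Cook, St\'erin, and Woods~\cite{CSW} then showed that six tiles describing the arithmetic of $T$ can evaluate Boolean circuits along the walls of a maze. They asked to what extent computational structures occur in actual orbits. Recently, multiplication was shown to be definable from addition and Collatz reachability~\cite{Def}; this concerns a logical theory rather than the evaluation of a given orbit. To our knowledge, the lower bound of~\cite{SW} has not been improved.

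We determine the complexity of prediction on a class of orbits that contains almost all of them. Let $k_t(x)$ be the number of odd terms among $x,T(x),\dots,T^{t-1}(x)$, and put
\[
\lambda_t(x)=\frac{3^{k_t(x)}}{2^t},\qquad \rise_t(x)=\max_{0\le i\le j\le t}\lambda_{j-i}\bigl(T^i(x)\bigr).
\]
For positive $x$, the rise is at most the largest ratio $T^j(x)/T^i(x)$ with $i\le j\le t$. We call an instance of the prediction problem \emph{typical} if $\rise_t(x)\le n^2$.

\begin{theorem}\label{thm:ub}
Given an $n$-bit integer $x$ and a number $t$, one can compute $T^t(x)$ in space $O(\log(n+t+\rise_t(x)))$. In particular, typical instances can be solved in logarithmic space. For every $t\le n$, at most $2^n/n$ integers $0\le x<2^n$ have $\rise_t(x)>n^2$.
\end{theorem}

Our main result is a matching lower bound.

\begin{theorem}\label{thm:lb}
The prediction problem is hard for $\cc{L}/\mathrm{poly}$ under non-uniform $\cc{TC}^0$ many-one reductions, even on typical instances.
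\end{theorem}

Thus, the $\cc{NC}^1$ bound of St\'erin and Woods does not extend to the remaining bits unless $\cc{L}\subseteq\cc{NC}^1/\mathrm{poly}$. The constants built into the reduction can be found in expected polynomial time. With fully uniform reductions we obtain $\cc{NC}^1$-hardness (Corollary~\ref{cor:uniform}). We do not settle the complexity of orbits with superpolynomial rise, so the unrestricted problem may still be harder than $\cc L$.

We use two known ideas. The first is that the parities along the orbit of a random integer are fair coin flips~\cite{Terras,Everett}. The second is to follow two orbits through the affine relation between them. It underlies results on coalescing orbits, from the merging of $8j+4$ and $8j+5$, see~\cite{Garner}, to the recent work of Petojevi\'c and Tamura~\cite{PT} and that of Said Duran and of Leen discussed there. To simulate a program, we must go further and merge prescribed orbits while keeping polynomially many others apart. We prove Theorem~\ref{thm:ub} in Section~\ref{sec:ub}, and Theorem~\ref{thm:lb} in Section~\ref{sec:lb}.

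\section{Logarithmic Space}\label{sec:ub}
The map $T$ and the functions above extend to the ring $\Z_2$ of $2$-adic integers, in which $3$ is invertible. The \emph{parity vector} of length $t$ of $y\in\Z_2$ is $(T^i(y)\bmod 2)_{0\le i<t}$. It depends only on $y\bmod 2^t$, and the resulting map $\Z/2^t\Z\to\{0,1\}^t$ is a bijection~\cite{Terras,Everett,Lagarias}. By induction,
\begin{equation}\label{eq:affine}
T^t(y)=\lambda_t(y)\,y+\omega_t(y),\qquad
\omega_t(y)=\frac12\sum_{\substack{0\le i<t\\ T^i(y)\text{ odd}}}\lambda_{t-i-1}\bigl(T^{i+1}(y)\bigr).
\end{equation}
The number $\omega_t(y)$ depends only on $y\bmod 2^t$, is an integer multiple of $2^{-t}$, and satisfies
\begin{equation}\label{eq:omega}
0\le\omega_t(y)\le\min\bigl\{t\cdot\rise_t(y),\ (3/2)^t-1\bigr\}.
\end{equation}
Since $3^{k_t(y)}y+2^t\omega_t(y)\equiv0\pmod{2^t}$, the pair $(k_t(y),\omega_t(y))$ determines $y\bmod 2^t$. An injectivity property of this kind is also used by Tao~\cite{Tao}.

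\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Write $Q_{k,j}=\lfloor 3^kx/2^j\rfloor$. Iterated multiplication is in uniform $\cc{TC}^0\subseteq\cc L$~\cite{HAB}, so for $k,j\le t$ every bit of $Q_{k,j}$ can be computed in space $O(\log(n+t))$. After $j$ steps we store only
\[
j,\qquad k=k_j(x),\qquad e=T^j(x)-Q_{k,j}.
\]
By \eqref{eq:affine} and \eqref{eq:omega}, we have $0\le e\le t\cdot\rise_t(x)+1$.

The parity of $T^j(x)$ is $p=(Q_{k,j}+e)\bmod 2$. The next value of $k$ is $k+p$, and the next value $e'$ of $e$ satisfies
\[
2e'=3^pe+p+\bigl(3^pQ_{k,j}-2Q_{k+p,j+1}\bigr).
\]
The term in parentheses lies in $\{-2,-1,0,1\}$. It is therefore determined by its residue modulo $4$, which we read from the low bits of $Q_{k,j}$ and $Q_{k+p,j+1}$. After $t$ steps we output $Q_{k,t}+e$, bit by bit.

For the last statement, choose $0\le x<2^n$ uniformly. Its parity vector of length $t$ is uniform. For each $i<t$, the sequence $\lambda_j(T^i(x))$, $0\le j\le t-i$, starts at $1$ and is multiplied in each step by $1/2$ or $3/2$ with equal probability. It is a non-negative martingale, so by Doob's inequality it exceeds $n^2$ with probability at most $n^{-2}$. A union bound over $i$ finishes the proof.
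\end{proof}

\section{Hardness}\label{sec:lb}
The map consumes one binary digit of the starting value per step. At any moment the current iterate equals $3^az+\beta$, where $z$ is the unread part. The main idea is to use the exponent $a$ as memory. We keep one affine function of this kind for every node in the current layer of a branching program. An input bit multiplies the unread part by a power of $3$ or leaves it unchanged, which doubles the number of functions. We then supply digits that make these functions coalesce as the transitions of the program prescribe.

A \emph{track} is a function $f(z)=3^az+\beta$ on $\Z_2$, with integers $a\ge0$ and $\beta$. We call $a=a_f$ its \emph{level} and write $\beta=\beta_f$. A \emph{word} of length $t$ is an integer $0\le u<2^t$, viewed as $t$ binary digits that are read from the least significant one. Reading $u$ turns $f$ into the track
\[
f^u(z)=T^t\bigl(f(2^tz+u)\bigr)=3^{a_f+k_t(f(u))}z+T^t(f(u)).
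\]
Reading two words in turn is the same as reading their concatenation. Each digit causes an odd or an even step of $f$, and odd steps increase the level by one. Changing a digit flips the parity of that step for \emph{every} track, and does not affect earlier steps.

For tracks with $a_f\le a_g$ we have $g=3^mf+\delta$, with \emph{gap} $m=a_g-a_f$ and $\delta\in\Z$. For either parity of $\delta$, the next digit selects one of the two moves in Table~\ref{tab:moves}. The tracks coincide exactly when $(m,\delta)=(0,0)$.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Move & Available if & Steps of $f$ and $g$ & New value of $(m,\delta)$\\
\midrule
E & $\delta$ even & even, even & $(m,\ \delta/2)$\\
O & $\delta$ even & odd, odd & $(m,\ (3\delta+1-3^m)/2)$\\
U & $\delta$ odd & even, odd & $(m+1,\ (3\delta+1)/2)$\\
D & $\delta$ odd, $m\ge1$ & odd, even & $(m-1,\ (\delta-3^{m-1})/2)$\\
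\bottomrule
\end{tabular}
\caption{The effect of one digit on the relation $g=3^mf+\delta$. If $m=0$, we may also exchange the names of $f$ and $g$, which negates $\delta$.}\label{tab:moves}
\end{table}

These moves control one pair of tracks. The difficulty is that all other tracks read the same digits. We show that tracks with a large gap take almost uncorrelated steps on a random word. This lets us move all levels independently, and bring just one pair close at a time.

A \emph{branching program} of length $D$ and width $S\geq 2$ consists of sets $V_0,\dots,V_D$ of at most $S$ nodes each, with $V_0=\{v_0\}$ and $V_D\subseteq\{0,1\}$, and of maps $\phi_j\colon V_{j-1}\times\{0,1\}\to V_j$. On $b\in\{0,1\}^D$ it visits the nodes $v_j=\phi_j(v_{j-1},b_j)$ and outputs $v_D$. After deleting unreachable nodes, every $\phi_j$ is surjective.

\begin{theorem}\label{thm:sim}
For every branching program of length $D$ and width $S$ there are integers $H\le S^{O(1)}$, $t\le D\cdot S^{O(1)}$, and $0\le c_1,\dots,c_D<2^{t+1}$ with the following property. If $b\in\{0,1\}^D$ and
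\begin{equation}\label{eq:x}
x\equiv\sum_{j=1}^D c_j\,3^{H(b_1+\dots+b_j)}\pmod{2^{t+1}},
\end{equation}
then $T^t(x)\bmod2$ is the output of the program on $b$, and $\rise_t(x)\le S^{O(1)}$. These integers can be computed from the program by a zero-error randomized algorithm in expected polynomial time.
\end{theorem}

\begin{proof}
Let $N$ be the least power of two that is at least $2S$ and at least a large absolute constant. We use without comment inequalities that hold for all large $N$. Let $q$ be the power of two with $2\cdot10^4\ln N\le q<4\cdot10^4\ln N$, and put
\begin{gather*}
W=3^q,\qquad \ell=N^4,\qquad \gamma=N^8,\qquad \Lambda=N^{11},\qquad \rho=N^{15},\\
R=N^{17},\qquad G=N^{18},\qquad H=G/2,\qquad M=N^{19},\qquad K=N^{20}.
\end{gather*}
Note that $W=N^{O(1)}$. A \emph{configuration} is a family of at most $N$ tracks.

\medskip\noindent\textbf{Keeping the numbers small.}
The \emph{offset} of two tracks is
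\[
\off(f,g)=3^{\min(a_f,a_g)}\bigl|\beta_f3^{-a_f}-\beta_g3^{-a_g}\bigr|.
\]
If $g=3^mf+\delta$ with $m\ge0$, the offset is $|\delta|/3^m$. For a word $u$ of length $t$, write $\lambda_f=\lambda_t(f(u))$ and $\omega_f=\omega_t(f(u))$. By \eqref{eq:affine}, the track $f'=f^u$ satisfies
\[
\beta_{f'}3^{-a_{f'}}=2^{-t}\bigl(u+\beta_f3^{-a_f}\bigr)+\omega_f3^{-a_{f'}}.
\]
Subtracting the same identity for $g$ gives
\begin{equation}\label{eq:off}
\off(f^u,g^u)\le\max(\lambda_f,\lambda_g)\off(f,g)+\max(\omega_f,\omega_g).
\end{equation}
In particular, by \eqref{eq:omega}, one digit multiplies $\off(f,g)+1$ by at most $3/2$.

A word is \emph{calm} for a configuration if it is a concatenation of \emph{blocks} of length $q$, in each of which every track takes at most $0.55q$ odd steps. On a random word, the steps of each single track are independent fair coin flips. By Hoeffding's inequality, a track violates the condition in a given block with probability at most $e^{-q/200}\le N^{-100}$. So a random word whose length $t$ is divisible by $q$ is calm with probability at least $1-tN^{-99}$.

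We have $3^{0.55}/2<2^{-1/8}$. Hence, on a calm word of length $t\le K^2$, every track has $\lambda_f\le2^{-t/8}$, rise at most $(3/2)^{2q}$, and $\omega_f\le K^2(3/2)^{2q}\le W$. For such a word, \eqref{eq:off} becomes
\begin{equation}\label{eq:calm}
\off(f^u,g^u)\le2^{-t/8}\off(f,g)+W.
\end{equation}

\medskip\noindent\textbf{Moving distant tracks.}
For a uniformly random word $u$ of length $K$, let $\eps_i(f)=1$ if step $i$ of $f$ is odd and $\eps_i(f)=-1$ otherwise, where $0\le i<K$.

\begin{claim}\label{cl:decor}
If the gap of $f$ and $g$ lies in $[R,2M]$, then
$\bigl|\sum_{i=K/2}^{K-1}\E\,\eps_i(f)\eps_i(g)\bigr|\le K/(4N)$.
\end{claim}
\begin{proof}
Split the range of $i$ into windows $[t,t+\ell)$. It suffices to bound the sum over each window by $\ell/(2N)$. Fix one window, and note that $t\ge K/2$ and $q\mid t$.

Let $g=3^{m_0}f+\delta_0$. Write $k,\omega$ for $k_t(f(u)),\omega_t(f(u))$, and $k',\omega'$ for the same quantities of $g$. By \eqref{eq:affine}, after $t$ digits the relation between the tracks is
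\begin{equation}\label{eq:delta}
m=m_0+k'-k,\qquad \delta=3^{k'}2^{-t}\delta_0+\omega'-3^m\omega.
\end{equation}
Let $\mathcal G$ be the event that the first $t$ digits form a calm word for $f,g$ and that $k$ and $k'$ both differ from $t/2$ by at most $\Lambda$. It fails with probability at most $KN^{-99}+4e^{-2N^2}\le N^{-2}$. On $\mathcal G$ we have $\omega,\omega'\le W$ and $R-2\Lambda\le m\le2M+2\Lambda$. In particular, $2^\ell\le3^m\le2^t$.

We first show that no residue of $\delta$ modulo $2^\ell$ is too likely. Fix the values of $k$, $k'$, $\lfloor\omega'\rfloor$, and $\delta\bmod2^\ell$. Then \eqref{eq:delta} confines $3^m\omega$ to a set $c+[0,1)+2^\ell\Z$ with a fixed real $c$. At most
\[
3^mW/2^\ell+2\le3W\cdot3^m/2^\ell
\]
of these unit intervals meet $[0,3^mW]$. Since $\omega\in2^{-t}\Z$, each of them accounts for at most $2^t/3^m+1\le2\cdot2^t/3^m$ values of $\omega$. The pair $(k,\omega)$ determines $f(u)\bmod2^t$, and hence the first $t$ digits of $u$. So the fixed values occur together with $\mathcal G$ with probability at most $6W2^{-\ell}$. Summing over $k$ and $\lfloor\omega'\rfloor$, we get for all $m^*$ and $d$
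\begin{equation}\label{eq:spread}
\Pr\bigl[\mathcal G,\ m=m^*,\ \delta\equiv d\ (\mathrm{mod}\ 2^\ell)\bigr]\le6W(W+1)(K+1)\,2^{-\ell}.
\end{equation}

Call a pair $(y,y')\in(\Z/2^\ell\Z)^2$ \emph{biased} if, in the parity vectors of length $\ell$ of $y$ and $y'$, the numbers of agreements and of disagreements differ by more than $\ell/(4N)$. By Hoeffding's inequality, the fraction of biased pairs is at most $2e^{-N^2/32}$.

Condition on the first $t$ digits, which determine $\mathcal G$, $m$, and $\delta$. Then $y=T^t(f(u))$ is uniform modulo $2^\ell$, and $T^t(g(u))=3^my+\delta$. For fixed $m^*$, the map $(y,d)\mapsto(y,3^{m^*}y+d)$ permutes $(\Z/2^\ell\Z)^2$. There are at most $2K+1$ values of $m^*$. By \eqref{eq:spread}, the probability that $\mathcal G$ holds and $(y,3^my+\delta)$ is biased is therefore at most
\[
(2K+1)\cdot6W(W+1)(K+1)\cdot2e^{-N^2/32}\le N^{-2}.
\]
Thus the sum over the window has absolute value at most $\ell/(4N)+2\ell/N^2\le\ell/(2N)$.
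\end{proof}

\begin{claim}\label{cl:round}
Let $(f_1,\dots,f_p)$ be a configuration whose pairwise gaps lie in $[R,2M]$, and let $e\in\R^p$ be a unit vector. With probability at least $N^{-13}$, a random word of length $K$ is calm and increases the vector of levels by $(K/2)\one+\Delta$, where
\[
\|\Delta\|_\infty\le\Lambda\qquad\text{and}\qquad\langle e,\Delta\rangle\ge\gamma.
\]
\end{claim}
\begin{proof}
We have $\Delta_s=\frac12\sum_i\eps_i(f_s)$. Put $X=\langle e,\Delta\rangle$ and $Y_i=\sum_se_s\eps_i(f_s)$. Changing digit $i$ negates $Y_i$, so the $Y_i$ are martingale differences. Hence $\E X=0$, and Claim~\ref{cl:decor} together with $\|e\|_1^2\le N$ gives
\[
4\,\E X^2=\sum_{i<K}\E Y_i^2\ge\sum_{i=K/2}^{K-1}\E Y_i^2\ge\frac K2-\|e\|_1^2\,\frac K{4N}\ge\frac K4.
\]
Let $\mathcal G$ be the event that the word is calm and $\|\Delta\|_\infty\le\Lambda$. It fails with probability at most $KN^{-99}+2Ne^{-2N^2}\le N^{-70}$. We have $|X|\le N^{11.5}$ on $\mathcal G$, and $|X|\le N^{21}$ always. Therefore
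\[
K/16\le\E X^2\le N^{11.5}\,\E|X|+1.
\]
As $\E X=0$, it follows that $\E\max(X,0)=\frac12\E|X|\ge N^{8.5}/34\ge3\gamma$. On the other hand, $\E\max(X,0)\le\gamma+N^{21}\Pr[X\ge\gamma]$. So $\Pr[X\ge\gamma]\ge2N^{-13}$, and intersecting with $\mathcal G$ proves the claim.
\end{proof}

Call $\tau\in\R^p$ \emph{admissible} if $\tau_{s+1}-\tau_s\ge2R$ for all $s$ and $\tau_p-\tau_1\le M$. A configuration is \emph{admissible} if its offsets are at most $2^K$ and its levels, listed in increasing order, form an admissible vector. It is \emph{near} $\tau$ if its offsets are at most $2W$ and its levels $a_s$ satisfy $|a_s-\tau_s-c|\le\rho$ for some $c\in\R$ and all $s$.

\begin{claim}\label{cl:steer}
For every admissible configuration $(f_1,\dots,f_p)$, listed by increasing level, and every admissible $\tau\in\Z^p$, there is a calm word of length $K^2$ after which the configuration is near $\tau$.
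\end{claim}
\begin{proof}
Let $a^0$ be the vector of levels. Translate $\tau$ so that $\tau_1=a^0_1$; then $\|\tau-a^0\|_2\le\sqrt NM\le K$. The vectors
\[
\tau^j=a^0+\frac jK(\tau-a^0)+\frac{jK}2\one,\qquad 0\le j\le K,
\]
are admissible by convexity. We read $K$ words of length $K$, and maintain $\|a^j-\tau^j\|_2\le\rho$ for the vector $a^j$ of levels after $j$ words. This invariant keeps all gaps in $[R,2M]$.

Put $w=\tau^{j+1}-(K/2)\one-a^j$, so that $\|w\|_2\le\rho+1$. Choose the next word by Claim~\ref{cl:round}, with $e=w/\|w\|_2$, or with any unit vector if $w=0$. Then
\[
\|a^{j+1}-\tau^{j+1}\|_2^2=\|\Delta-w\|_2^2\le\|w\|_2^2-2\gamma\|w\|_2+N\Lambda^2.
\]
The right-hand side is convex in $\|w\|_2$. At $0$ it equals $N^{23}\le\rho^2$. At $\rho+1$ it is at most $\rho^2+2N^{15}+1-2N^{23}+N^{23}\le\rho^2$. So the invariant is preserved. By \eqref{eq:calm}, the final offsets are at most $1+W\le2W$.
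\end{proof}

\medskip\noindent\textbf{Merging and swapping close tracks.}
Let $\nu$ denote the $2$-adic valuation. For $m\ge1$ put $\nu_m=\nu(3^m-1)$, so that $1\le\nu_m\le2+\nu(m)$. We observe that
\begin{equation}\label{eq:odd}
\text{from any $(m,\delta)$ with $m\ge1$, at most $\nu_m$ moves E and O make $\delta$ odd.}
\end{equation}
Indeed, if $\nu(\delta)\le\nu_m$, we apply E exactly $\nu(\delta)$ times. Otherwise, including when $\delta=0$, the move O makes the valuation equal to $\nu_m-1$, and we continue with E.

\begin{claim}\label{cl:pair}
Let $f,g$ belong to a configuration with offsets at most $2W$, and let $1\le a_g-a_f\le3R$. There is a word after which $f=g$, and there is a word after which $a_f-a_g\ge2R$. Each has length $O(qR)$ and consists of a calm word, a stretch of $O(q)$ further digits, and another calm word; the calm words may be empty. Afterwards all offsets are at most $2^{O(q)}$.
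\end{claim}
\begin{proof}
First, suppose that two tracks have gap $m\in[1,4R]$. We show that some calm block increases their difference in level, and that another one decreases it. Let $X$ be the change of this difference on a random block. It is a sum of $q$ martingale differences with values in $\{0,\pm1\}$. So $\E X=0$, and $\E X^2$ is the expected number of steps in which the two parities differ. Since $\nu_m<q$, observation \eqref{eq:odd} gives
\[
\E X^2\ge2^{-\nu_m}\ge\frac1{4m}\ge\frac1{16R}.
\]
As $|X|\le q$, both $\Pr[X>0]$ and $\Pr[X<0]$ are at least $\E|X|/(2q)\ge\E X^2/(2q^2)\ge2N^{-18}$. Hence a calm block of either kind occurs with probability at least $N^{-18}$.

While the gap of $f$ and $g$ exceeds $q$, read calm blocks that decrease it. After at most $3R$ blocks it lies in $[1,q]$, and by \eqref{eq:calm} all offsets are at most $3W$. Next, alternate \eqref{eq:odd} with the move D until $m=1$ and $\delta$ is odd. This takes at most $\sum_{i\le q}(3+\nu(i))\le4q$ digits, so now $|\delta|\le2^{O(q)}$.

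\emph{To merge,} apply D, which gives $m=0$. While $|\delta|\ge2$, proceed as follows. If $\delta$ is even, apply E. If $\delta$ is odd, name the tracks so that $\delta\equiv3\pmod4$, and apply U and D:
\[
(0,\delta)\to\bigl(1,(3\delta+1)/2\bigr)\to\bigl(0,(3\delta-1)/4\bigr).
\]
In both cases $|\delta|$ shrinks by a factor of at least $6/5$. If we reach $|\delta|=1$, name the tracks so that $\delta=1$, and apply U, E, D:
\[
(0,1)\to(1,2)\to(1,1)\to(0,0).
\]
This takes $O(q)$ digits in total.

\emph{To swap,} we must avoid $(1,1)$, where D would merge the tracks. If $\delta=1$, first apply U, E, D:
\[
(1,1)\to(2,2)\to(2,1)\to(1,-1).
\]
Now D leads to $m=0$ and $\delta\ne0$. Apply E until $\delta$ is odd, which takes $O(q)$ digits. Then read the digit that makes $f$ odd and $g$ even, so that $a_f-a_g=1$. Finally, read calm blocks that increase this difference until it is at least $2R$. At most $2R$ blocks are needed.

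The bound on the offsets follows from \eqref{eq:off} and \eqref{eq:calm}.
\end{proof}

\medskip\noindent\textbf{Applying a transition.}
A configuration is \emph{standard} if it is near $(G,2G,\dots,pG)$. Let $(f_s)_{s\in U}$ be an admissible configuration, and let $\phi\colon U\to V$ be a surjection onto a linearly ordered set. We construct a word $u$ of length $O(N^{42})$ and a standard configuration $(f'_v)_{v\in V}$, whose levels increase with $v$, such that
\begin{equation}\label{eq:route}
f_s^u=f'_{\phi(s)}\qquad\text{for all }s\in U.
\end{equation}

Label $f_s$ by $\phi(s)$, and list the tracks by increasing level. Suppose that two neighbours in this list have equal labels, or labels in the wrong order. By Claim~\ref{cl:steer}, move near a vector in which these two have distance $2R$ and all other neighbours have distance $G$. By Claim~\ref{cl:pair}, merge the two tracks in the first case, and swap them in the second. Merged tracks are counted as one from then on.

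The word from Claim~\ref{cl:pair} changes every difference of levels by at most $O(qR)=o(G)$. So all other tracks keep their places in the order, at distance at least $2R$ from each other and from this pair. The total spread is at most $(N-1)G+o(G)\le M$, and the configuration is again admissible. Each swap removes an inversion, and no merge creates one. After at most $N^2$ such operations, the labels are distinct and sorted. One more application of Claim~\ref{cl:steer} makes the configuration standard and gives \eqref{eq:route}.

\medskip\noindent\textbf{Reading an input bit.}
Call a configuration \emph{normalized} if its lowest track is the identity. If the lowest track is $3^\alpha z+\beta$, then substituting $A(z)=3^{-\alpha}(z-\beta)$ into all tracks normalizes the configuration. The coefficients remain integers, and the gaps and offsets do not change.

We construct normalized standard configurations $(f_{j,v})_{v\in V_j}$ for $j=0,\dots,D$, starting with $f_{0,v_0}(z)=z$. Given the one for $j-1$, consider the at most $2S\le N$ tracks
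\[
z\longmapsto f_{j-1,v}(3^{bH}z),\qquad (v,b)\in V_{j-1}\times\{0,1\}.
\]
Their levels lie in $[0,M]$ and differ pairwise by at least $G/2-2\rho\ge2R$. By normalization, every track $3^az+\beta$ of the old configuration has $|\beta|\le2W3^a$. So the new offsets are at most $4W3^M\le2^K$, and the new configuration is admissible.

Apply \eqref{eq:route} to it with $\phi=\phi_j$, obtaining a word $u_j$ of length $t_j$. Normalize the result by a substitution $A_j(z)=3^{-\alpha_j}(z-\beta_j)$, and put $\sigma_j(z)=2^{t_j}A_j(z)+u_j$. This defines the tracks $f_{j,v}$, and
\begin{equation}\label{eq:layer}
T^{t_j}\Bigl(f_{j-1,v}\bigl(3^{bH}\sigma_j(z)\bigr)\Bigr)=f_{j,\phi_j(v,b)}(z)
\end{equation}
holds for all $v\in V_{j-1}$, $b\in\{0,1\}$, and $z\in\Z_2$.

\medskip\noindent\textbf{Assembling the starting value.}
There are $t_*\le q$ and an integer $z_*$ such that $T^{t_*}(f_{D,v}(z_*))\equiv v\pmod2$ for all $v\in V_D$. This is clear if $|V_D|=1$. Otherwise, use \eqref{eq:odd} to make $\delta$ odd, so that the two tracks have opposite parities, and let the next digit decide which one is odd.

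For $b\in\{0,1\}^D$, put $z_D=z_*$ and $z_{j-1}=3^{b_jH}\sigma_j(z_j)$ for $j=D,\dots,1$. By \eqref{eq:layer} and induction,
\begin{equation}\label{eq:run}
T^{t_1+\dots+t_j}(z_0)=f_{j,v_j}(z_j).
\end{equation}
Hence $T^t(z_0)\equiv v_D\pmod2$ for $t=t_1+\dots+t_D+t_*=O(DN^{42})$. Write $\sigma_j(z)=\mu_jz+\theta_j$. Expanding the recursion gives $z_0=\sum_jc_j3^{H(b_1+\dots+b_j)}$, where
\[
c_j=\mu_1\cdots\mu_{j-1}\theta_j\quad(j<D),\qquad c_D=\mu_1\cdots\mu_{D-1}\sigma_D(z_*).
\]
Reduce the $c_j$ modulo $2^{t+1}$. Every $x$ satisfying \eqref{eq:x} then has the same parity vector of length $t+1$ as $z_0$.

It remains to bound the rise. The orbit follows one track at every stage. Its steps consist of calm blocks and of exceptional stretches of length $O(q)$, which come from Claim~\ref{cl:pair} and from the last $t_*$ steps. Any two exceptional stretches are separated by a calm word of length $K^2$. In any time interval, the at most two incomplete blocks contribute a factor of at most $(3/2)^{2q}$, and each exceptional stretch contributes $2^{O(q)}$. Complete blocks contribute at most $1$, and those between two exceptional stretches together contribute at most $2^{-K^2/8}$. Thus $\rise_t(x)\le2^{O(q)}=S^{O(1)}$.

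Finally, the words in Claim~\ref{cl:round} and the calm blocks in Claim~\ref{cl:pair} can be found by sampling, with success probability at least $N^{-18}$ per trial. Success can be checked exactly in polynomial time, and all other choices are explicit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
A language in $\cc L/\mathrm{poly}$ is decided, for each input length, by a branching program of polynomial length and width in which every $b_j$ is a prescribed input bit~\cite{Wegener}. Apply Theorem~\ref{thm:sim}, and hard-wire the numbers $c_j3^{Hi}\bmod2^{t+1}$ for $0\le i\le j\le D$. A $\cc{TC}^0$ circuit computes the sums $b_1+\dots+b_j$, selects the corresponding numbers, and adds them modulo $2^{t+1}$. It then adds $2^{n-1}$, where $n$ is polynomially bounded and exceeds both $t+1$ and the bound on the rise. The result is a typical instance with the required answer.
\end{proof}

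For programs of constant width, the construction has only finitely many choices to make, and so it needs no advice.

\begin{corollary}\label{cor:uniform}
The prediction problem is $\cc{NC}^1$-hard under $\cc{DLOGTIME}$-uniform $\cc{TC}^0$ many-one reductions.
\end{corollary}
\begin{proof}
There is a finite automaton over $\{0,1\}$ whose language is $\cc{NC}^1$-complete under such reductions~\cite{Barrington,BIS}. Unroll it on $D$ symbols, with the last layer recording acceptance. Then $N$ is a constant. There are finitely many normalized standard configurations indexed by sets of states, since their levels and coefficients are bounded. For each of them, fix one outcome of the construction for an ordinary layer and one for the last layer.

The pairs $(t_j,\sigma_j)$ with $j<D$ now come from a fixed, eventually periodic sequence. The data $t_D,\sigma_D,t_*,z_*$ depend on $D$ in an eventually periodic way. So $t=O(D)$, and every summand of \eqref{eq:x} is a product of $O(D)$ explicitly given factors from a fixed finite subset of $\Z[1/3]$. The inverse of $3$ modulo $2^{t+1}$ has an explicit binary expansion, and iterated sums and products are in uniform $\cc{TC}^0$~\cite{HAB}. We add a leading bit as before.
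\end{proof}

The \emph{stopping time} of $x$ is the least $i$ with $T^i(x)<x$.

\begin{corollary}
Given $x$ in binary and $s$ in unary, deciding whether the stopping time of $x$ is at most $s$ is hard for $\cc L/\mathrm{poly}$ under non-uniform $\cc{TC}^0$ many-one reductions.
\end{corollary}
\begin{proof}
We use the proof of Theorem~\ref{thm:sim}, and may assume $V_D=\{0,1\}$. Order $V_D$ so that $f_{D,1}$ is the identity and $f_{D,0}$ has level $a\in[G/2,2G]$. Put $r=t_1+\dots+t_D$ and $\kappa=\sum_j\alpha_j-H\sum_jb_j$. Compare the coefficients of $z_D$ in \eqref{eq:run}, using $\mu_j=2^{t_j}3^{-\alpha_j}$. This shows that $k_r(z_0)=\kappa$ if the output is $1$, and $k_r(z_0)=\kappa+a$ if it is $0$. In particular, $-a\le\kappa\le r$. Now choose $z_D=0$. If the output is $1$, then $T^r(z_0)=0$, and no further odd step occurs.

The number $y=(2/3)^{2r}(z_0+1)-1$ reaches $z_0$ after $2r$ odd steps. Let $x\in[2^{7r},2^{7r+1})$ be the integer congruent to $y$ modulo $2^{7r}$. Let $s$ be least with $2^s\ge2\cdot3^{2r+\kappa}$, so that $s\le6r$.

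If the output is $1$, then $\lambda_s(x)\le1/2$. By \eqref{eq:affine} and \eqref{eq:omega}, $T^s(x)\le x/2+(3/2)^s<x$. Suppose that the output is $0$. For $i\le3r$ we have $\lambda_i(x)\ge1$, because $3^2>2^3$. For $3r<i\le s$ we have $\lambda_i(x)\ge3^{2r+\kappa+a}/2^s>3^a/4>1$. Hence $T^i(x)\ge x$ for all $i\le s$.

The number $s$ depends only on $\sum_jb_j$, and $x$ is again obtained by adding hard-wired numbers.
\end{proof}

\section{Summary and Open Problems}
We showed that the original Collatz map simulates branching programs with polynomial overhead, and that orbits of polynomial rise can be followed in logarithmic space. Both results rest on the same quantity, the number of odd steps taken so far. On an orbit of polynomial rise, this number and a small carry are all that must be remembered. Conversely, this number can be made to hold an arbitrary node of a branching program.

Two questions remain. First, is the unrestricted prediction problem in $\cc{NC}$, or is it $\cc P$-complete? By Theorem~\ref{thm:ub}, a logspace reduction proving $\cc P$-hardness must produce orbits of superpolynomial rise, unless $\cc L=\cc P$. Second, can the randomly chosen words in our construction be replaced by explicit ones, so that Theorem~\ref{thm:lb} gives $\cc L$-hardness under uniform reductions?

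\end{document}
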